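\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Uu}{\mathfrak{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ux}{\underline{x}}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\kin}{E_{\mathrm{kin}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}
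\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short derivation of ideal fluids from quantum dynamics]{A Short Derivation of Ideal Fluids from Quantum Many-Body Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenzweig derived the incompressible Euler equation from the dynamics of $N$ bosons with Coulomb repulsion on $\T^d$, $d\in\{2,3\}$, in a joint semiclassical and supercritical mean-field limit. We give a short, self-contained proof of his theorem, with the same hypotheses, range of scalings and quantitative bound. The difficult input of the original argument is the sharp renormalized commutator estimate, whose proof smears each charge at a radius determined by its nearest neighbor. We instead cut the potential with the heat kernel at the interparticle scale. The short-range part is estimated pointwise. The long-range part is a stress-energy term plus a Friedrichs commutator, and the latter is controlled by the short-range energy because the empirical measure is positive. The corresponding limit for the Hartree equation follows from the same computation.
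\end{abstract}
\maketitle

\section{Introduction}
This article concerns the emergence of the \emph{incompressible Euler equation}
\begin{equation}\label{eq:Eul}
\p_t u+u\cdot\nabla u=-\nabla p,\qquad \Div u=0,\qquad (t,x)\in[0,T]\times\T^d,\quad d\in\{2,3\},
\end{equation}
from a large system of repelling quantum charges. When the coupling is strong, the charges keep an almost uniform density, and their mean velocity follows \eqref{eq:Eul}. This was proved by Rosenzweig \cite{Ros21q}. Our aim is a proof of his result that can be checked from beginning to end in a few pages.

\subsection{Background}
Brenier \cite{Bre00} obtained \eqref{eq:Eul} as the quasineutral limit of the Vlasov--Poisson equation by means of a modulated energy, and Puel \cite{Pue02} treated the Schr\"odinger--Poisson equation. A renormalized modulated energy, suited to point charges, was developed by Duerinckx \cite{Due16} and Serfaty \cite{Ser20}. Han-Kwan and Iacobelli \cite{HkI21} added a pressure corrector to it and derived \eqref{eq:Eul} from Newton's law; their range of scalings was enlarged in \cite{Ros21n}. Golse and Paul \cite{GP22} introduced a quantum version of the functional in the mean-field regime. The theorem of \cite{Ros21q} joins these two lines of work.

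All of these many-particle derivations of fluid equations depend on a \emph{commutator estimate}, which bounds the derivative of the renormalized Coulomb energy along a Lipschitz field by the energy itself and an additive error. The scalings of \cite{Ros21q} require an error of order $N^{-2/d}$, with a logarithm if $d=2$. This sharp estimate is proved in \cite{LS18,Ser23,Ros21n,RS26}; see the survey \cite{Ros26}. These proofs spread the charges over small spheres with configuration-dependent radii and then estimate the resulting self-energies and local errors. The recent extension \cite{LR26} to other kernels follows the same plan.

Hess-Childs, Rosenzweig and Serfaty \cite{HRS25} found a way to avoid smearing. They truncate the potential, write it as a superposition of Bessel kernels, and apply Kato--Ponce estimates. Their bound involves $\||\nabla|^{a/2}u\|_{L^{2d/(a-2)}}$ for some $a\in(d,d+2)$, in addition to $\|\nabla u\|_{L^\infty}$. It therefore does not give the growth rate in \cite{Ros21q}, and for $d=3$ it does not cover all $C^{1,\al}$ velocities.

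\subsection{Informal statement of results}
Let $V$ be the mean-zero solution of $-\Delta V=\delta_0-1$ on $\T^d$. The $N$-body Hamiltonian and the von Neumann equation are
\begin{equation}\label{eq:VN}
H\coloneqq-\frac{\hbar^2}{2}\sum_{j=1}^N\Delta_{x_j}+\frac1{N\vep^2}\sum_{j<l}V(x_j-x_l),\qquad i\hbar\,\p_tR=[H,R].
\end{equation}
Let $\hbar+\vep+\frac1N\to0$ in such a way that
\begin{equation}\label{eq:rate}
\frac{\eta_N}{\vep^2}\longrightarrow0,\qquad\text{where}\quad\eta_N\coloneqq\frac{1+(\log N)\indic_{d=2}}{N^{2/d}}.
\end{equation}
Theorem \ref{thm:main} says that for well-prepared data the marginal densities of $R^t$ tend to $1$ and the marginal currents tend to $u^t$, with an explicit bound on the modulated energy. Theorem \ref{thm:H} is its analogue for the Hartree equation. Both statements are from \cite{Ros21q}; what we contribute is the proof.

\subsection{Comments on the proof}
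We keep the functional of \cite{Ros21q}, but expand its corrector at the outset. The corrector is then just a one-body potential proportional to the pressure. Since the torus has uniform background and $\Div u=0$, the commutator that remains involves only the empirical measure $m$, which is \emph{positive}.

Let $g_s$ be the heat kernel and $\tau=N^{-2/d}$. We cut the integral $V=\int_0^\infty(g_s-1)\,ds$ at $s=2\tau$. The commutator of the short-range part is bounded pair by pair. The commutator of the long-range part equals
\[
2\int\nabla h\cdot g_\tau*(um),\qquad h=V*g_\tau*m.
\]
If $u$ is moved outside the convolution, this becomes the usual stress-energy term. The cost of doing so is at most $C\sqrt\tau\,\|\nabla u\|_{L^\infty}\,g_{2\tau}*m$ at each point, and the squared $L^2$ norm of $\sqrt\tau\,g_{2\tau}*m$ is again a short-range energy. This is the main step (Proposition \ref{prop:comm}). No radii are chosen, and no nearest neighbors or fractional derivatives appear.

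The individual ingredients are known. Control of both pieces of a truncated potential by the modulated energy, as in our Proposition \ref{prop:split}, is the starting point of \cite{HRS25}, which is the closest earlier argument. Regularized potentials also appear in \cite{BJW20}, heat-kernel regularization of Coulomb energies in \cite{GZ19}, and heat-kernel mollification of empirical measures in \cite{NS26}. The stress-energy identity is used as in \cite{Due16,LS18,Ser20}. Exchanging a Lipschitz field with a mollifier goes back to Friedrichs \cite{Fri44} and is familiar from DiPerna and Lions \cite{DL89}. The step we have not found in earlier work is to bound the error in this exchange by the short-range energy. It is observed in \cite{HRS25} that Gaussian kernels satisfy no commutator estimate for general signed densities. Positivity of $m$ is what lets us use them nonetheless.

We prove the commutator bound only for divergence-free fields on the torus, which is the case the theorem needs. Nothing is imported from the modulated-energy literature. Apart from elementary facts, we use only the Kato--Rellich theorem and the Schauder estimate for the Laplacian, both stated below.

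\subsection{Organization of article}
Section \ref{sec:pres} fixes notation and states the theorems. In Section \ref{sec:pf} we differentiate the modulated energy, prove the two static inequalities, close the Gronwall argument, and deduce the theorems.

\section{Presentation of results}\label{sec:pres}
\subsection{Basic notation}
We represent points of $\T^d=\R^d/\Z^d$ in $[-\frac12,\frac12]^d$, so that $|x|$ is the distance to the origin. The letter $C$ denotes constants depending only on $d$, and $C_\al$ denotes constants depending on $d$ and $\al$. We write $\|\cdot\|_q$ for $L^q$ norms, sum over repeated coordinate indices $a,b$, and often omit the time variable. Recall that $V$ is even and smooth away from $0$, that $V\in L^2\cap W^{1,1}$, and that $|\nabla V(x)|\le C|x|^{1-d}$.

For a solution $u$ of \eqref{eq:Eul}, we normalize the pressure to have mean zero and set
\[
L\coloneqq\|\nabla u\|_\infty,\qquad \Uu\coloneqq\p_au^b\,\p_bu^a=-\Delta p,\qquad\phi\coloneqq\p_tp+u\cdot\nabla p .
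\]
Here matrices carry the operator norm. Note that $p=V*\Uu$, $|\Uu|\le dL^2$, and $\int\phi=0$.

If $v$ is a $C^1$ divergence-free field on a flat torus of any dimension and $f\in H^2$ is real, then
\begin{equation}\label{eq:stress}
\int(v\cdot\nabla f)(-\Delta f)=\int\p_av^b\,\p_af\,\p_bf .
\end{equation}
This is an integration by parts, in which the term $\frac12\int v\cdot\nabla|\nabla f|^2$ vanishes. When $v=u$, we denote the common value by $B(f)$.

For a configuration $\ux_N=(x_1,\dots,x_N)$ of distinct points and a kernel $f$, put
\[
m\coloneqq\frac1N\sum_{j=1}^N\delta_{x_j},\qquad S[f]\coloneqq\frac1{N^2}\sum_{j\ne l}f(x_j-x_l),\qquad
K\coloneqq\frac1{N^2}\sum_{j\ne l}\big(u(x_j)-u(x_l)\big)\cdot\nabla V(x_j-x_l).
\]
The modulated potential energy is
\begin{equation}\label{eq:F}
\Fr_N\coloneqq\iint_{x\ne y}V(x-y)\,d\big(m-1-\vep^2\Uu\big)^{\otimes2}(x,y)=S[V]-2\vep^2\int p\,dm+\vep^4\|\nabla p\|_2^2,
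\end{equation}
where the second equality uses $V*(1+\vep^2\Uu)=\vep^2p$ and $\int p=0$.

\subsection{Quantum setup}\label{ssec:setup}
Write $\Omega=(\T^d)^N$, $P=-i\hbar\nabla_{\ux_N}$ and $H=\frac12|P|^2+\Vc$, so that $\Vc=\frac N{2\vep^2}S[V]$. We use Kato's theorem in the following form \cite[Section X.2]{RSII}. For $d\le3$ and $f\in L^2(\T^d)$, multiplication by $f(x_j-x_l)$ maps $H^2(\Omega)$ boundedly into $L^2(\Omega)$, with relative bound zero with respect to the Laplacian. Hence $H$ is self-adjoint on $H^2(\Omega)$, and its graph norm is equivalent to the $H^2$ norm.

Let $R^0$ be a density matrix on $L^2(\Omega)$ that commutes with permutations of the particles and satisfies
\begin{equation}\label{eq:reg}
\Tr\Big(\sqrt{R^0}\,\big(1+\tfrac12|P|^2\big)^2\sqrt{R^0}\Big)<\infty .
\end{equation}
It is convenient to treat $R^0$ as one vector-valued wave function. Diagonalize $R^0=\sum_n\lambda_n|\psi_n\rangle\langle\psi_n|$ and set $\Psi^0=(\sqrt{\lambda_n}\,\psi_n)_n$. Then \eqref{eq:reg} says that $\Psi^0\in H^2(\Omega;\ell^2)$, and therefore
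\begin{equation}\label{eq:Psi}
\Psi^t\coloneqq e^{-itH/\hbar}\Psi^0\in C(\R;H^2)\cap C^1(\R;L^2).
\end{equation}
The solution of \eqref{eq:VN} is $R^t=\sum_n|\Psi_n^t\rangle\langle\Psi_n^t|$, and it still commutes with permutations. Its density, current and momentum flux are
\[
\rho=|\Psi|^2,\qquad J_a=\re\big(\ol\Psi\cdot P_a\Psi\big),\qquad\Theta_{ab}=\re\big(\ol{P_a\Psi}\cdot P_b\Psi\big),\qquad1\le a,b\le dN,
\]
where the dot includes the sum over $n$. We write $\E$ for integration against the symmetric probability density $\rho$. Almost every configuration has distinct points. The density $\rho_{N:k}$ of the $k$-particle marginal of $R$ is obtained from $\rho$ by integrating out $x_{k+1},\dots,x_N$. For $j\le k$, the component $(J_{N:k})_j$ of its current is obtained in the same way from the $\R^d$-valued block of $J$ belonging to particle $j$.

Finally, set
\[
\bu(\ux_N)\coloneqq\big(u(x_1),\dots,u(x_N)\big),\qquad\bp(\ux_N)\coloneqq\sum_{j=1}^Np(x_j),\qquad\Pi\coloneqq P-\bu .
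\]
The pair $(\bu,\bp)$ solves the incompressible Euler equation on $\Omega$, and $\|\nabla\bu\|_\infty=L$. The \emph{quantum modulated energy} of \cite{Ros21q} is
\begin{equation}\label{eq:G}
\G\coloneqq\kin+\vep^{-2}\,\E\Fr_N,\qquad\kin\coloneqq\frac1N\Tr\big(\sqrt R\,|\Pi|^2\sqrt R\big)=\frac1N\|\Pi\Psi\|_2^2 .
\end{equation}

\subsection{Main theorems}
\begin{thm}\label{thm:main}
Let $d\in\{2,3\}$ and $0<\al\le1$, and let $u\in L^\infty([0,T];C^{1,\al}(\T^d))$ solve \eqref{eq:Eul}. Let $N\ge2$ and $\hbar,\vep>0$, and let $R$ solve \eqref{eq:VN} with a permutation-invariant initial density matrix satisfying \eqref{eq:reg}. Then, for $0\le t\le T$,
\begin{multline}\label{eq:main}
|\G(t)|\le e^{C\int_0^t(1+\|\nabla u\|_\infty)\,dt'}\bigg(|\G(0)|+\frac{C\eta_N}{\vep^2}\int_0^t\big(1+\|\nabla u\|_\infty\big)\big(1+\vep^2\|\nabla u\|_\infty^2\big)\,dt'\\
+C_\al\,\vep^2\int_0^t\|u\|_{C^{1,\al}}^6\,dt'\bigg).
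\end{multline}
Suppose in addition that $\hbar+\vep+\frac1N\to0$ along a sequence for which \eqref{eq:rate} holds and $\G(0)\to0$. Then, for all fixed $1\le j\le k$ and all $t\in[0,T]$,
\begin{equation}\label{eq:cnv}
\rho_{N:k}^t\rightharpoonup1\qquad\text{and}\qquad(J_{N:k}^t)_j\rightharpoonup u^t(x_j)
\end{equation}
weakly-$*$ as measures on $(\T^d)^k$.
\end{thm}

\begin{remark}
This is \cite[Theorem 2.1]{Ros21q}. The bound stated there has the further nonnegative term $C_\al N^{-1/d}\int_0^t\|u\|_{C^{1,\al}}^3\,dt'$ inside the parentheses, so it follows from \eqref{eq:main}. Rates for \eqref{eq:cnv} are given in \eqref{eq:raterho} and \eqref{eq:rateJ}.
\end{remark}

The second result concerns the Hartree equation for a density matrix $R$ on $L^2(\T^d)$ with density $\rho$,
\begin{equation}\label{eq:Har}
i\hbar\,\p_tR=\Big[-\frac{\hbar^2}2\Delta+\vep^{-2}\,V*\rho,\ R\Big].
\end{equation}
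We use the notation of Section \ref{ssec:setup} with $N=1$, and put $\|f\|_{\dot H^{-1}}=\|\nabla V*f\|_2$.

\begin{thm}\label{thm:H}
Let $u$ be as in Theorem \ref{thm:main}, and let $R$ be the solution of \eqref{eq:Har} with an initial datum satisfying \eqref{eq:reg}. Then $\G_1\coloneqq\kin+\vep^{-2}\|\rho-1-\vep^2\Uu\|_{\dot H^{-1}}^2$ satisfies
\[
\G_1(t)\le e^{C\int_0^t(1+\|\nabla u\|_\infty)\,dt'}\Big(\G_1(0)+C_\al\,\vep^2\int_0^t\|u\|_{C^{1,\al}}^6\,dt'\Big),\qquad0\le t\le T.
\]
If $\G_1(0)\to0$ as $\hbar+\vep\to0$, then $\rho^t\rightharpoonup1$ and $J^t\rightharpoonup u^t$ weakly-$*$ as measures.
\end{thm}

\section{Main proof}\label{sec:pf}
\subsection{Time derivative}\label{ssec:td}
We first record the regularity of the fluid. The Schauder estimate states that $f\mapsto\p_a\p_bV*f$ is bounded on $C^{0,\be}(\T^d)$ for $0<\be<1$; see \cite[Chapter 4]{GT}. Take $\be=\al/2$. The Schauder estimate and \eqref{eq:Eul} give
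\[
\|p\|_{C^{2,\be}}+\|\p_tu\|_{C^{0,\be}}\le C_\al\|u\|_{C^{1,\al}}^2 .
\]
Thus $u$ is Lipschitz in time with values in $C^0$, and by interpolation it is continuous with values in $C^{1,\be}$. It follows that $p\in C_tC^{2,\be}$ and $u\in C^1_tC^{0,\be}$. Differentiating $p=\p_a\p_bV*(u^au^b)$ and using $\Div\p_tu=0$, we get
\[
\p_tp=2\,\p_aV*(\p_tu^b\,\p_bu^a).
\]
By the Schauder estimate again, $p\in C^1_tC^{1,\be}$ and $\|\nabla\p_tp\|_\infty\le C_\al\|u\|_{C^{1,\al}}^3$. In particular $\phi$ is $C^1$ in space, and
\begin{equation}\label{eq:M}
M\coloneqq L\|\nabla p\|_2+\|\nabla\phi\|_\infty\le C_\al\|u\|_{C^{1,\al}}^3 .
\end{equation}

The next identity is a rearrangement of the one in \cite{Ros21q}, which adapts \cite{GP22}. Working with $\Psi$ allows a direct proof.

\begin{prop}\label{prop:td}
The function $\G$ is $C^1$ on $[0,T]$, and
\begin{equation}\label{eq:td}
\frac{d\G}{dt}=-\frac2N\int_\Omega\p_a\bu^b\,\re\big(\ol{\Pi_a\Psi}\cdot\Pi_b\Psi\big)+\E Q,
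\end{equation}
where
\begin{equation}\label{eq:Q}
Q\coloneqq\frac1{\vep^2}\Big(K-2B(\vep^2p)\Big)-2\Big(\int\phi\,dm-\vep^2\int\nabla\phi\cdot\nabla p\Big).
\end{equation}
\end{prop}

\begin{proof}
Set $q=\frac12|\bu|^2-\bp$ and $A=q-\bu\cdot P$. Expanding $\|\Pi\Psi\|_2^2$ and using \eqref{eq:F}, we find
\begin{equation}\label{eq:Gexp}
\G=\frac2N\Big(\langle\Psi,H\Psi\rangle+\langle\Psi,A\Psi\rangle\Big)+\vep^2\|\nabla p\|_2^2 .
\end{equation}
The term $\langle\Psi,H\Psi\rangle$ is conserved. The operator $A$ is symmetric on $H^1$ because $\Div\bu=0$, and it is a $C^1$ function of time with values in the bounded operators $H^1\to L^2$. For two times $t,t'$, symmetry gives
\[
\langle\Psi^{t'},A^{t'}\Psi^{t'}\rangle-\langle\Psi^t,A^t\Psi^t\rangle=\langle\Psi^{t'},(A^{t'}-A^t)\Psi^{t'}\rangle+\re\langle\Psi^{t'}-\Psi^t,A^t(\Psi^{t'}+\Psi^t)\rangle .
\]
So by \eqref{eq:Psi}, $\langle\Psi,A\Psi\rangle$ is $C^1$, with derivative $\langle\Psi,(\p_tA)\Psi\rangle+2\re\langle\p_t\Psi,A\Psi\rangle$.

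Since $i\hbar\p_t\Psi=H\Psi$, integration by parts yields
\begin{align*}
2\re\langle\p_t\Psi,q\Psi\rangle&=\int_\Omega\nabla q\cdot J,\\
2\re\langle\p_t\Psi,\bu\cdot P\Psi\rangle&=2\re\langle H\Psi,\bu\cdot\nabla\Psi\rangle=\int_\Omega\Big(\p_a\bu^b\,\Theta_{ab}-(\bu\cdot\nabla\Vc)\rho\Big).
\end{align*}
In the second line, the kinetic term is \eqref{eq:stress} applied to the real and imaginary parts of each $\Psi_n$. The potential term is the identity $\int\Vc\,\bu\cdot\nabla|\Psi|^2=-\int(\bu\cdot\nabla\Vc)|\Psi|^2$. It holds for smooth $\Psi$ because $\Vc\in W^{1,1}$. It extends to $H^2$ by density and Kato's bound, because $\bu\cdot\nabla\Vc=\frac N{2\vep^2}K$, and each summand of $K$ is at most $CL|x_j-x_l|^{2-d}$ with $|x|^{2-d}\in L^2(\T^d)$. We have shown that
\[
\frac d{dt}\langle\Psi,A\Psi\rangle=\int_\Omega\Big((\p_tq+\bu\cdot\nabla\Vc)\rho+(\nabla q-\p_t\bu)\cdot J-\p_a\bu^b\,\Theta_{ab}\Big).
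\]
The Euler equation for $(\bu,\bp)$ gives
\[
\p_tq=-\p_a\bu^b\,\bu^a\bu^b-(\p_t+\bu\cdot\nabla)\bp,\qquad(\nabla q-\p_t\bu)\cdot J=\p_a\bu^b\,(\bu^aJ_b+\bu^bJ_a).
\]
Moreover, $\Theta_{ab}-\bu^aJ_b-\bu^bJ_a+\bu^a\bu^b\rho=\re(\ol{\Pi_a\Psi}\cdot\Pi_b\Psi)$. Hence
\begin{equation}\label{eq:dA}
\frac d{dt}\langle\Psi,A\Psi\rangle=-\int_\Omega\p_a\bu^b\,\re\big(\ol{\Pi_a\Psi}\cdot\Pi_b\Psi\big)+\E\Big(\bu\cdot\nabla\Vc-N\int\phi\,dm\Big).
\end{equation}
Finally, by the definitions of $\phi$ and $B$,
\begin{equation}\label{eq:dp}
\frac d{dt}\|\nabla p\|_2^2=2\int\nabla\phi\cdot\nabla p-2B(p).
\end{equation}
Inserting \eqref{eq:dA} and \eqref{eq:dp} into the derivative of \eqref{eq:Gexp} proves \eqref{eq:td}.
\end{proof}

\subsection{Functional inequalities}
In this subsection the time and a configuration of distinct points are fixed. The heat kernel of the torus is
\[
g_s(x)=(4\pi s)^{-d/2}\sum_{n\in\Z^d}e^{-|x+n|^2/4s}=\sum_{n\in\Z^d}e^{-4\pi^2|n|^2s}e^{2\pi in\cdot x}.
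\]
Since $|x|\le|x+n|$, the first series gives, term by term,
\begin{equation}\label{eq:heat}
|x|\,|\nabla g_s(x)|\le Cg_{2s}(x),\qquad|x|\,g_s(x)\le C\sqrt s\,g_{2s}(x).
\end{equation}
The second series shows that $V=\int_0^\infty(g_r-1)\,dr$. Thus, for every $s>0$,
\begin{equation}\label{eq:cut}
V=V_s+W_s-s,\qquad V_s\coloneqq g_s*V=\int_s^\infty(g_r-1)\,dr,\qquad W_s\coloneqq\int_0^sg_r\,dr\ge0 .
\end{equation}
It also shows that $0\le g_s(0)-1\le Cs^{-d/2}e^{-s}$. Consequently, with $\tau\coloneqq N^{-2/d}\le\eta_N$,
\begin{equation}\label{eq:diag}
\frac{g_s(0)}N\le C\quad\text{and}\quad\frac{V_s(0)}N\le C\eta_N\qquad\text{for all }s\ge\tau .
\end{equation}
We define the smoothed potential and the short-range energy by
\[
h\coloneqq V_\tau*m,\qquad\Lambda\coloneqq\tau+S[W_{4\tau}].
\]
The function $h$ is smooth, and $-\Delta h=g_\tau*m-1$. The first proposition shows that the modulated energy controls both objects.

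\begin{prop}\label{prop:split}
There is $C_0=C_0(d)$ such that $\Fc\coloneqq\Fr_N+C_0\eta_N(1+\vep^2L^2)$ satisfies
\begin{equation}\label{eq:split}
\|\nabla h-\vep^2\nabla p\|_2^2\le\Fc\qquad\text{and}\qquad0<\tau\le\Lambda\le\Fc .
\end{equation}
Moreover, for every $f\in C^1(\T^d)$,
\begin{equation}\label{eq:coer}
\Big|\int f\,d(m-1)-\vep^2\int\nabla f\cdot\nabla p\Big|\le C\|\nabla f\|_\infty\,\Fc^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
For $s>0$ we have
\[
\|\nabla V_s*m\|_2^2=S[V_{2s}]+\frac{V_{2s}(0)}N,\qquad\int(\nabla V_s*m)\cdot\nabla p=\int g_s*p\,dm .
\]
Combining these with \eqref{eq:F} and \eqref{eq:cut} gives the identity
\[
\|\nabla V_s*m-\vep^2\nabla p\|_2^2+S[W_{2s}]=\Fr_N+2s\Big(1-\frac1N\Big)+\frac{V_{2s}(0)}N+2\vep^2\int(p-g_s*p)\,dm .
\]
Both terms on the left are nonnegative. Also $|p-g_s*p|=|\int_0^sg_r*\Uu\,dr|\le dL^2s$. By \eqref{eq:diag}, the right side is therefore at most $\Fr_N+C\eta_N(1+\vep^2L^2)$ when $s\in\{\tau,2\tau\}$. These two values of $s$ give the two parts of \eqref{eq:split}.

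For \eqref{eq:coer}, write
\[
\int f\,d(m-1)=\int\nabla f\cdot\nabla h+\int(f-g_\tau*f)\,dm .
\]
By \eqref{eq:heat}, the last term is at most $C\sqrt\tau\,\|\nabla f\|_\infty$ in absolute value. Now apply Cauchy--Schwarz and \eqref{eq:split}.
\end{proof}

The second proposition takes the place of the renormalized commutator estimate.

\begin{prop}\label{prop:comm}
For every configuration of distinct points,
\[
|K-2B(h)|\le CL\big(\Lambda+\Lambda^{1/2}\|\nabla h\|_2\big).
\]
\end{prop}

\begin{proof}
Split $K=K_{\mathrm{short}}+K_{\mathrm{long}}$ according to $\nabla V=\nabla W_{2\tau}+\nabla V_{2\tau}$. By \eqref{eq:heat}, we have $|x|\,|\nabla W_{2\tau}(x)|\le CW_{4\tau}(x)$ for $x\ne0$. Hence $|K_{\mathrm{short}}|\le CL\Lambda$.

In $K_{\mathrm{long}}$ we may include the terms $j=l$, which vanish. Since $\nabla V_{2\tau}$ is odd and $V_{2\tau}*m=g_\tau*h$,
\[
K_{\mathrm{long}}=2\int u\cdot(g_\tau*\nabla h)\,dm=2\int\nabla h\cdot g_\tau*(um).
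\]
Write
\[
g_\tau*(um)=u\,(g_\tau*m)+w,\qquad w(x)\coloneqq\int g_\tau(x-y)\big(u(y)-u(x)\big)\,dm(y).
\]
Because $g_\tau*m=1-\Delta h$ and $\int u\cdot\nabla h=0$, identity \eqref{eq:stress} gives
\[
K_{\mathrm{long}}=2B(h)+2\int\nabla h\cdot w .
\]
It remains to show that $\|w\|_2\le CL\Lambda^{1/2}$. As $m\ge0$, \eqref{eq:heat} yields $|w|\le CL\sqrt\tau\,g_{2\tau}*m$. The quantity
\[
\|g_{s/2}*m\|_2^2=S[g_s]+\frac{g_s(0)}N
\]
is nonincreasing in $s$. Integrating it over $3\tau\le s\le4\tau$ and using \eqref{eq:diag}, we obtain
\[
\tau\,\|g_{2\tau}*m\|_2^2\le S[W_{4\tau}]+C\tau\le C\Lambda .\qedhere
\]
\end{proof}

\subsection{Gronwall argument}
\begin{proof}[Proof of estimate \eqref{eq:main}]
By \eqref{eq:split}, $\|\nabla h\|_2\le\Fc^{1/2}+\vep^2\|\nabla p\|_2$. Since $B$ is a quadratic form in the gradient,
\begin{equation}\label{eq:Bdiff}
|B(h)-B(\vep^2p)|\le L\,\|\nabla h-\vep^2\nabla p\|_2\big(\|\nabla h\|_2+\vep^2\|\nabla p\|_2\big).
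\end{equation}
Together with Proposition \ref{prop:comm} and \eqref{eq:split}, this gives
\[
|K-2B(\vep^2p)|\le CL\big(\Fc+\vep^2\|\nabla p\|_2\,\Fc^{1/2}\big).
\]
This bounds the first bracket in \eqref{eq:Q}. The second is bounded by \eqref{eq:coer} with $f=\phi$, since $\int\phi=0$. With $M$ as in \eqref{eq:M}, we conclude that
\begin{equation}\label{eq:Qbd}
|Q|\le CL\vep^{-2}\Fc+CM\Fc^{1/2}\le C(1+L)\vep^{-2}\Fc+\vep^2M^2 .
\end{equation}
The first term on the right of \eqref{eq:td} is at most $2L\kin$ in absolute value. Both $\kin$ and $\Fc$ are nonnegative, and
\begin{equation}\label{eq:sum}
\kin+\vep^{-2}\,\E\Fc=\G+\frac{C_0\eta_N}{\vep^2}(1+\vep^2L^2).
\end{equation}
Therefore
\[
\Big|\frac{d\G}{dt}\Big|\le C(1+L)|\G|+\frac{C\eta_N}{\vep^2}(1+L)(1+\vep^2L^2)+C_\al\,\vep^2\|u\|_{C^{1,\al}}^6 .
\]
Gronwall's lemma now gives \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
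Only \eqref{eq:cnv} remains. Under its hypotheses, \eqref{eq:main} and \eqref{eq:sum} show that $\kin\to0$ and $\E\Fc\to0$, uniformly on $[0,T]$.

Let $f\in C^1((\T^d)^k)$ and $N\ge k$. The integral $\int f\,dm^{\otimes k}$ is an average over $k$-tuples of labels, of which a fraction at most $k^2/(2N)$ contain a repetition. By the symmetry of $\rho$, its expectation differs from $\int f\,d\rho_{N:k}$ by at most $k^2\|f\|_\infty/N$. Next, write
\[
m^{\otimes k}-1=\sum_{l=1}^km^{\otimes(l-1)}\otimes(m-1)\otimes1^{\otimes(k-l)},
\]
and apply \eqref{eq:coer} in the $l$-th variable. The other variables are integrated against probability measures. Taking expectations and using Jensen's inequality, we get
\begin{equation}\label{eq:raterho}
\Big|\int f\,d(\rho_{N:k}-1)\Big|\le\frac{k^2}N\|f\|_\infty+Ck\,\|\nabla f\|_\infty\Big((\E\Fc)^{1/2}+\vep^2\|\nabla p\|_2\Big)\longrightarrow0 .
\end{equation}
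Since the $\rho_{N:k}$ are probability measures and $C^1$ is dense in $C^0$, this proves $\rho_{N:k}\rightharpoonup1$.

For the currents, note that $J-\bu\rho=\re(\ol\Psi\cdot\Pi\Psi)$. By permutation invariance, the block of $\Pi\Psi$ belonging to any one particle has squared $L^2$ norm $\kin$. Cauchy--Schwarz thus gives
\begin{equation}\label{eq:rateJ}
\big\|(J_{N:k})_j-u(x_j)\,\rho_{N:k}\big\|_{L^1((\T^d)^k)}\le\kin^{1/2}\longrightarrow0 .
\end{equation}
As $u^t$ is continuous and $\rho_{N:k}\rightharpoonup1$, the second limit in \eqref{eq:cnv} follows. \qed

\subsection{Proof of Theorem \ref{thm:H}}
Here no smoothing is needed, and we put $h=V*\rho$. The solution is represented as in Section \ref{ssec:setup}, with
\[
i\hbar\,\p_t\Psi=-\frac{\hbar^2}2\Delta\Psi+\vep^{-2}h\Psi .
\]
The nonlinearity is locally Lipschitz on $H^2$ and satisfies $\|h\Psi\|_{H^2}\le C\|\Psi\|_{H^1}^2\|\Psi\|_{H^2}$. The mass and the energy $E=\frac12\|P\Psi\|_2^2+\frac1{2\vep^2}\|\nabla h\|_2^2$ are conserved and control the $H^1$ norm. So $\Psi$ is global and has the regularity \eqref{eq:Psi}.

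In place of \eqref{eq:Gexp} we have $\G_1=2E+2\langle\Psi,A\Psi\rangle+\vep^2\|\nabla p\|_2^2$. The derivation of \eqref{eq:dA} applies with $N=1$ and $\Vc=\vep^{-2}h$. Since $\rho=1-\Delta h$, we have $\int(u\cdot\nabla h)\rho=B(h)$ and $\int\phi\rho=\int\nabla\phi\cdot\nabla h$. Using also \eqref{eq:dp}, we see that $\G_1$ obeys \eqref{eq:td} with $\E Q$ replaced by
\[
\frac2{\vep^2}\big(B(h)-B(\vep^2p)\big)-2\int\nabla\phi\cdot(\nabla h-\vep^2\nabla p).
\]
By \eqref{eq:Bdiff}, this expression satisfies \eqref{eq:Qbd} with $\Fc$ replaced by $\|\nabla h-\vep^2\nabla p\|_2^2=\|\rho-1-\vep^2\Uu\|_{\dot H^{-1}}^2$. Hence
\[
\Big|\frac{d\G_1}{dt}\Big|\le C(1+L)\G_1+\vep^2M^2,
\]
and the stated bound follows from Gronwall's lemma and \eqref{eq:M}. Finally,
\[
\|\rho-1\|_{\dot H^{-1}}\le\vep\,\G_1^{1/2}+\vep^2\|\nabla p\|_2,\qquad\|J-u\rho\|_1\le\G_1^{1/2},
\]
which gives the convergence of the density and the current. \qed

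\end{document}
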